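\documentclass[10pt]{article}
\usepackage{geometry,amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Symm}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lR}{\ell_R}
\newcommand{\vmax}{v_{\max}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\cdf}{cdf}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Inclusions between reflection length and codimension intervals\\ in all complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

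\begin{document}
\maketitle

\begin{abstract}
Reflection length and fixed space codimension each define a partial order on a finite complex reflection group. Lewis and Wang determined the elements of $G(m,p,n)$ whose lower intervals in the two orders are equal. We determine, in every complex reflection group, when either interval is contained in the other, and in particular when they are equal. For the exceptional groups the answer is expressed through the eigenvalues of an element and the discriminant of its Wall form. We also show that a reflection which lowers codimension always lowers reflection length, and we give a closed formula for reflection length in six exceptional groups. The proofs use no machine computation.
\end{abstract}

\section{Introduction}

Let $W$ be a finite group generated by unitary reflections of an $n$-dimensional complex space $V$. For $w\in W$, write $\lR(w)$ for the least number of reflections of $W$ with product $w$, and $\cdf(w)$ for the codimension of the fixed space $\fix(w)$. Each of these functions $f$ orders $W$ by the rule
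\[
u\leq_f w \qquad\Longleftrightarrow\qquad f(u)+f(u^{-1}w)=f(w).
\]
One always has $\cdf(w)\le\lR(w)$, and we call $w$ \emph{tight} if equality holds. All elements are tight in real groups \cite{Carter} and in $G(m,1,n)$ \cite{Shi}, but in no other irreducible group \cite{FG}.

Lewis and Morales proved that $[\id,w]_{\lR}=[\id,w]_{\cdf}$ when $w$ is a Coxeter element, and asked for all elements with this property \cite[Cor.~6.6, Q.~8.11]{LM}. Lewis and Wang answered the question for the groups $G(m,p,n)$ \cite[Thm.~1.1]{LW}. What is known for the non-real exceptional groups comes largely from computer calculation. Foster-Greenwood counted the conjugacy classes that are not tight in rank at least three \cite{FG}. Lewis and Wang checked that equality of the intervals forces tightness, and that the converse fails for exactly six classes \cite[Prop.~3.1, Rem.~5.7]{LW}.

Our main result treats all groups, and treats the two inclusions separately. Both intervals factor over direct products, so we may assume that $W$ is irreducible. If $P$ is a parabolic subgroup of type $G(4,2,2)$, $G_4$ or $G(3,3,3)$, let $z_P$ be the element of $P$ that acts on the span of its roots as the scalar $i$, $-1$ or $\omega=e^{2\pi i/3}$, respectively. The terms in (b) are recalled in Section~\ref{sec:family}.

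\begin{thm}\label{thm:main}
Let $W$ be an irreducible complex reflection group and let $w\in W$.
\begin{enumerate}[(a)]
\item Every tight element of $[\id,w]_{\cdf}$ belongs to $[\id,w]_{\lR}$. The inclusion $[\id,w]_{\lR}\subseteq[\id,w]_{\cdf}$ holds if and only if $w$ is tight, and then $[\id,w]_{\lR}$ is exactly the set of tight elements of $[\id,w]_{\cdf}$.
\item If $W=G(m,p,n)$, then $[\id,w]_{\cdf}\subseteq[\id,w]_{\lR}$ if and only if every null set of cycles of $w$ is a union of parts of some maximum null partition.
\item If $W$ is exceptional, then $[\id,w]_{\cdf}\subseteq[\id,w]_{\lR}$ fails if and only if $w=z_Pz_Q^{-1}$, $\fix(w)=0$ and $w\ne-1$, where $P$ and $Q$ are parabolic subgroups of type $G(4,2,2)$ in $W=G_{31}$, of type $G_4$ in $W=G_{32}$, or of type $G(3,3,3)$ in $W=G_{34}$.
\end{enumerate}
\end{thm}

The equivalence in (a) is \cite[Props.~3.1 and~3.2]{LW}, here proved without a computer. To apply it one must recognize the tight elements. Shi did this for $G(m,p,n)$ \cite{Shi}, and our second theorem does it for the remaining groups.

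The \emph{angles} of $w$ are the numbers $\theta\in(0,1)$, with multiplicity, for which $e^{2\pi i\theta}$ is an eigenvalue. Their sum is the \emph{age} of $w$, in the terminology of \cite{IR}. Realize $W$ and its invariant Hermitian form over its character field $K$, put $M(w)=\fix(w)^\perp$, and define
\[
\disc(w)=\frac{\text{Gram determinant of a $K$-basis of }M(w)}{\det\big((1-w)|_{M(w)}\big)}\ \in\ K^\times/\{c\bar c: c\in K^\times\}.
\]
One list of numbers \emph{majorizes} another of the same length if their sums are equal and, for each $r$, the $r$ largest terms of the first sum to at least as much as the $r$ largest terms of the second.

\begin{thm}\label{thm:tight}
Let $W$ be exceptional, $w\in W$ and $k=\cdf(w)$. Then $w$ is tight if and only if $W$ has reflections $t_1,\dots,t_k$, whose product need not be $w$, such that
\begin{enumerate}[(1)]
\item the angles of $w^j$ majorize the list of angles of $t_1^j,\dots,t_k^j$, for every $j$ prime to $|W|$;
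\item $\disc(w)=\disc(t_1)\cdots\disc(t_k)$; and
\item if $n=2$, the images of $w$ and $t_1\cdots t_k$ in $W/Z(W)$ agree modulo its minimal normal subgroup.
\end{enumerate}
If $n=2$, condition \textup{(2)} may be omitted. If $n\geq3$, it is enough to take $j=1$.
\end{thm}

Together these theorems complete the answer to the question of Lewis and Morales. For example, in $G_{24}$, $G_{27}$, $G_{29}$ and $G_{33}$ the two intervals below $w$ coincide if and only if $\age(w)=\frac12\cdf(w)$. In six of the groups we obtain the whole length function.

\begin{thm}\label{thm:length}
In $G_{24}$, $G_{27}$, $G_{29}$, $G_{31}$, $G_{33}$ and $G_{34}$ one has
\[
\lR(w)=L(w):=2\max\{\age(w),\age(w^{-1})\},
\]
unless $w$ or $w^{-1}$ has characteristic polynomial $X^4+X^2+1$ (in $G_{31}$) or $(X^2-\omega)^2(X+1)(X+\omega)$ (in $G_{34}$). For these \emph{anomalous} elements, $L(w)=n$ and $\lR(w)=n+2$.
\end{thm}

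The function $L$ goes back to Djokovi\'c and Malzan \cite{DM}, who showed that it is the length with respect to \emph{all} reflections of order two in the unitary group.

Section~\ref{sec:background} collects background. In Section~\ref{sec:necessity} we show that the conditions of Theorem~\ref{thm:tight} are necessary. In Section~\ref{sec:sufficiency} we show that they are sufficient and prove Theorem~\ref{thm:length}, by analyzing the elements that lie above no reflection in the codimension order. Theorem~\ref{thm:main} is proved in Section~\ref{sec:intervals}, and Section~\ref{sec:further} contains some closing remarks.

\section{Background}\label{sec:background}

We write $\mu_k$ for the group of $k$th roots of unity, $\Phi_k$ for the $k$th cyclotomic polynomial, and $\vartheta=\omega-\bar\omega=\sqrt{-3}$. A \emph{fixed vector} is always nonzero.

\subsection{The infinite family}\label{sec:family}

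A cycle of a monomial matrix in $G(m,1,n)$ has \emph{weight} $a\in\ZZ/m\ZZ$ if its entries have product $e^{2\pi ia/m}$. A multiset of weights, or a set of cycles, is \emph{null} if its total weight is $0\pmod p$. Thus $w\in G(m,p,n)$ exactly when the multiset $S_w$ of its cycle weights is null. A \emph{null partition} of a null multiset $S$ is a partition into null parts. Its \emph{value} is the number of parts plus the number of parts of weight $0$, and it is \emph{maximum} if it attains the largest possible value $\vmax(S)$. Put $e(S)=|S|+|S|_0-\vmax(S)$, where $|S|_0$ is the number of zeros in $S$. Since $\cdf(w)=n-|S_w|_0$, Shi's formula \cite[Thm.~4.4]{Shi} reads
\begin{equation}\label{eq:shi}
\lR(w)-\cdf(w)=e(S_w).
\end{equation}

\begin{lem}\label{lem:cancel}
If $S$ is null, and $T$ is a null singleton or a pair $\{a,-a\}$, then $e(S\sqcup T)=e(S)$.
\end{lem}
\begin{proof}
In the second case we may assume $a\not\equiv0\pmod p$. As $e(T)=0$, it suffices to find a maximum partition of $S\sqcup T$ having $T$ as a part. Take any maximum partition, and let $B$ be the union of the parts that meet $T$. If $B\neq T$, replace these parts by $T$ and $B\smallsetminus T$. If $T$ is a singleton, the old part contributed at most $2$ and the new parts contribute at least $2$. If $T$ is a pair, the new parts contribute at least $3$. The old parts contributed at most $3$ unless there were two, both of weight $0$, and then the new parts also contribute $4$.
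\end{proof}

\subsection{The Wall form}

For unitary $w$ we have $M(w)=\operatorname{im}(1-w)$. The \emph{Wall form} on this space is $\chi_w((1-w)x,y)=\ip{x,y}$, and its determinant is $\disc(w)$. If $\alpha\in M(w)$ has component $\alpha_\theta$ in the eigenspace of angle $\theta$, then
\begin{equation}\label{eq:cot}
\chi_w(\alpha,\alpha)=\tfrac12|\alpha|^2+\tfrac i2\sum_\theta\cot(\pi\theta)\,|\alpha_\theta|^2 .
\end{equation}
Call a factorization $w=uv$ \emph{additive} if $\cdf(w)=\cdf(u)+\cdf(v)$. The next lemma is due to Wall \cite{Wall}; see also \cite{BW}.

\begin{lem}\label{lem:wall}
Let $u,v,w$ be unitary.
\begin{enumerate}[(a)]
\item A factorization $w=uv$ is additive if and only if $M(u)\cap M(v)=0$. In that case $M(w)=M(u)\oplus M(v)$, the form $\chi_w$ restricts to $\chi_u$ and $\chi_v$, and $\chi_w(M(u),M(v))=0$.
\item A unitary reflection $t$ with root $\alpha$ and eigenvalue $\lambda\ne1$ satisfies $t\le_{\cdf}w$ if and only if $\alpha\in M(w)$ and $\chi_w(\alpha,\alpha)=|\alpha|^2/(1-\lambda)$.
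\end{enumerate}
\end{lem}
\begin{proof}
The identity $1-w=(1-u)v+(1-v)$ gives $M(w)\subseteq M(u)+M(v)$, so additivity forces $M(u)\cap M(v)=0$. Assume that this intersection is zero. By the same identity, $(1-w)x\in M(u)$ implies $vx=x$ and $(1-w)x=(1-u)x$, while $(1-w)x\in M(v)$ implies $(1-w)x=(1-v)x$. In particular $\fix(w)=\fix(u)\cap\fix(v)$, and all of (a) follows.

The condition in (b) is necessary by (a). If it holds and $\alpha=(1-w)x$, then $tx=x-\alpha=wx$. So $t^{-1}w$ fixes $x$, which is not orthogonal to $\alpha$. Hence $\alpha\notin M(t^{-1}w)$, and (a) applies.
\end{proof}

Call $w\in W$ \emph{blocked} if $w\neq\id$ and no reflection $t\in W$ satisfies $t\le_{\cdf}w$. A blocked element is not tight. Removing reflections one at a time, we see that
\begin{equation}\label{eq:peel}
\text{every $w$ has an additive factorization $w=ub$ with $u$ tight and $b$ trivial or blocked.}
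\end{equation}
Let $W_w$ be the pointwise stabilizer of $\fix(w)$, which is the smallest parabolic subgroup containing $w$. It contains all of $[\id,w]_{\cdf}$.

\subsection{The exceptional groups}\label{sec:facts}

We use the following standard facts; see \cite[Chs.~6 and~8]{LT}, \cite[App.~C]{OT} and \cite{ATLAS,CS}.

\begin{enumerate}[(F1)]
\item The proper parabolic subgroups of $G_{24}$ and $G_{27}$ are real. Those of $G_{29}$, $G_{31}$ and $G_{34}$ have at most one non-real factor. It is $G(4,4,3)$ in $G_{29}$; $G(4,2,2)$ or $G(4,2,3)$ in $G_{31}$; and $G_{33}$ or $G(3,3,k)$ with $3\le k\le5$ in $G_{34}$, where the real factors have type $A$ or $D$. In $G_{25}$, $G_{26}$ and $G_{32}$ the factors of proper parabolic subgroups are cyclic, $G(3,1,2)$, $G_4$ or $G_{25}$. In each case of Theorem~\ref{thm:main}(c), the subgroups $P$ and $Q$ are conjugate.

\item The order-$3$ reflections of $G_{26}=\{\pm1\}\times G_{25}$ generate $G_{25}$ and have roots $\vartheta e_j$ and $(1,\omega^a,\omega^b)$. The others have roots $e_j-\omega^ae_k$. The twelve root lines of $G_{25}$ form four orthogonal frames. These are permuted transitively, and the coordinate frame has stabilizer $\pm G(3,1,3)$ in $G_{26}$. An element stabilizing no frame is $\zeta q$, where $\zeta\in\mu_6$ and $q$ has order $4$ in a parabolic $G_4\cong SL_2(3)$. (Here $G_{26}/\mu_6=\FF_3^2\rtimes SL_2(3)$ acts on the frames as on $\mathbb P^1(\FF_3)$.)

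\item The $40$ root lines of $G_{32}$ are spanned by the $\vartheta e_j$ and by vectors with one entry $0$, in any of the four positions, and three entries in $\mu_6$. They form one orbit, and $\CC e_4$ has stabilizer $\mu_6\times G_{25}$. Reducing the root lattice modulo $\vartheta$ identifies them with the $40$ lines of $\FF_3^4$. Non-proportional roots have inner product in $\{0\}\cup\vartheta\mu_6$.

\item The group $G_{31}$ has a normal $2$-subgroup $E$, whose nonscalar elements have trace $0$ and square $\pm1$. The quotient is $\Symm_6$, with reflections mapping onto transpositions. The preimages of $\Symm_5$, $\Symm_4\times\Symm_2$ and $\Symm_4$ are $G_{29}$, $G(4,2,4)$ and $G(4,4,4)$. The roots may be taken in $\QQ(i)^4$, with squared length $2$ and inner products in $\ZZ[i]$. The group $G_{29}$ contains a reflection subgroup of type $A_4$, and its Coxeter element is a product of four reflections and has order $20$.

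\item The $126$ root lines of $G_{34}$ are spanned by the $e_j-\omega^ae_k$ and the $\vartheta^{-1}(\omega^{a_1},\dots,\omega^{a_6})$ with $\sum a_j\equiv0\pmod3$. Non-proportional roots have inner product in $\{0\}\cup\mu_6$. Reducing the root lattice modulo $\vartheta$ gives a homomorphism $G_{34}\to O_6^-(3)$ with kernel $\mu_3$ and image containing $\Omega_6^-(3)$. The $112$ isotropic lines form one orbit, with stabilizer $\pm G(3,3,6)$. The degrees are $6,12,18,24,30,42$.
\end{enumerate}
In (F2)--(F5), the squared length of each root equals the order of its reflection.

\section{Necessity}\label{sec:necessity}

We begin with the behavior of angles under multiplication. Part (a) of the following lemma is familiar from orbifold cohomology (compare \cite{FaG}).

\begin{lem}\label{lem:age}
\begin{enumerate}[(a)]
\item For unitary $u,v$ one has $\age(uv)\le\age(u)+\age(v)$, with equality if the factorization is additive.
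\item If $w=t_1\cdots t_k$ for reflections $t_j$ and $k=\cdf(w)$, then the angles of $w$ majorize those of $t_1,\dots,t_k$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a unit vector $\alpha$, and let $t_\tau$ act as $e^{2\pi i\tau}$ on $\alpha$ and trivially on $\alpha^\perp$. The family $t_\tau v$ has real-analytic eigenvalues $e^{2\pi i\theta_j(\tau)}$ and orthonormal eigenvectors $x_j(\tau)$ \cite[\S II.6]{Kato}. Choose $\theta_j(0)\in[0,1)$. Differentiation gives $\theta_j'=|\ip{x_j,\alpha}|^2$, so the $\theta_j$ are nondecreasing and $\sum\theta_j(\tau)=\age(v)+\tau$. Therefore $\age(t_\tau v)\le\age(v)+\tau$, with equality as long as no $\theta_j$ has reached $1$.

If $\alpha\notin M(v)$, then $\dim\fix(t_\tau v)$ is constant for $0<\tau<1$ by Lemma~\ref{lem:wall}(a). By analyticity, no nonconstant $\theta_j$ takes an integer value on this interval. So equality holds, and moreover no angle decreases. Writing $u$ as the product of the $\cdf(u)$ reflections along its eigenvectors now gives (a).

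For (b), any $r$ of the $t_j$ can be moved to the right end of the product, at the cost of conjugating the others. Their product has $r$ angles, whose sum is the sum of the $r$ chosen angles. Multiplying by the remaining factors does not decrease these angles.
\end{proof}

\begin{prop}\label{prop:necessary}
Every tight element satisfies the conditions of Theorem~\ref{thm:tight}.
\end{prop}
\begin{proof}
Take a factorization $w=t_1\cdots t_k$. Condition (1) is Lemma~\ref{lem:age}(b) applied to the Galois conjugates of the representation $V$. Condition (2) follows from Lemma~\ref{lem:wall}(a), and (3) is clear.
\end{proof}

We record two consequences for later use. Put $\eta(w)=\age(w)-\age(w^{-1})$, so that $L(w)=\cdf(w)+|\eta(w)|$. By Lemma~\ref{lem:age}(a), $\eta$ adds over additive factorizations. If all reflections of $W$ have order $2$, then they have $\eta=0$, and
\begin{equation}\label{eq:L}
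\lR(w)\geq L(w),\qquad (-1)^{\lR(w)}=\det w=(-1)^{L(w)}.
\end{equation}

Next, in the groups of (F2)--(F5), let $r\in\{2,5\}$ if $K=\QQ(\omega)$, and let $r=3$ if $K=\QQ(i)$. Since $r$ is inert in $K$, the parity $\delta_r(w)\in\{0,1\}$ of the $r$-adic valuation of $\disc(w)$ is well defined. It adds modulo $2$ over additive factorizations. It vanishes on reflections, and hence on tight elements. If $\fix(w)=0$, it is the parity of the valuation of $\det(1-w)$.

\section{Sufficiency}\label{sec:sufficiency}

\subsection{Finding a reflection}

For a root $\beta$, write $\gamma=\ip{w\beta,\beta}=x+iy$. If $\lambda\ne1$ is the eigenvalue of a reflection of $W$ with root $\beta$, call $|\beta|^2/(1-\lambda)$ a \emph{critical value}. With our normalizations, the critical values are $1$ for reflections of order $2$ and $\frac12(3\pm\vartheta)$ for reflections of order $3$.

\begin{lem}\label{lem:test}
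If $\chi_w(\beta,\beta)$ or $\ip{w\beta,\beta}$ is a critical value, then some conjugate of a reflection with root $\beta$ lies in $[\id,w]_{\cdf}$.
\end{lem}
\begin{proof}
The first case is Lemma~\ref{lem:wall}(b). Suppose $\gamma=|\beta|^2/(1-\lambda)$. The reflection with root $w\beta$ and eigenvalue $\bar\lambda$ sends $\beta$ to $\alpha=\beta-w\beta$, so $\alpha$ is a root in the orbit of $\beta$. Also $\chi_w(\alpha,\alpha)=\ip{\beta,\alpha}=|\beta|^2-\bar\gamma=\gamma$, so the first case applies to $\alpha$.
\end{proof}

To locate such roots we average. Let $\EE$ denote the average over root lines, and define $h_k$ by $\sum h_kX^k=1/\det(1-Xw)$. The next lemma expresses the known fact that the root lines of three groups are projective $3$-designs \cite{Hoggar}.

\begin{lem}\label{lem:moments}
In $G_{31}$, $G_{32}$ and $G_{34}$, with $N=|\beta|^2$ and $k\le3$,
\[
\EE\gamma^k=\frac{N^kh_k}{\binom{n+k-1}{k}},\qquad
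\EE|\gamma|^2=\frac{N^2(|h_1|^2+n)}{n(n+1)},\qquad
\EE\gamma^2\bar\gamma=\frac{2N^3\big(h_2\bar h_1+(n+1)h_1\big)}{n(n+1)(n+2)}.
\]
\end{lem}
\begin{proof}
Let $A$ be the average of the orthogonal projections onto the lines $\CC\beta^{\otimes3}\subset\operatorname{Sym}^3V$. Then $\tr A=1$. Counting inner products with one root shows that $\tr A^2$ is $\frac1{60}(1+\frac{12}8+\frac{32}{64})$, $\frac1{40}(1+\frac{27}{27})$ or $\frac1{126}(1+\frac{80}{64})$, respectively. In each case this is $1/\dim\operatorname{Sym}^3V$, so $A$ is scalar. The averages therefore agree with those over the sphere $|\beta|^2=N$, which are the ones displayed.
\end{proof}

For blocked elements we use a different step. Let $\kappa(w)$ be the sum of $\cot(\pi\theta)$ over the angles of $w$.

\begin{lem}\label{lem:descent}
Suppose that all reflections of $W$ have order $2$, that $W_w$ acts irreducibly on $M(w)$, and that $\eta(w)<0<\kappa(w)$. Then some reflection $t\in W_w$ has $\fix(tw)=\fix(w)$ and $\eta(tw)=\eta(w)+1$. In particular $L(tw)=L(w)-1$.
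\end{lem}
\begin{proof}
We may assume $V=M(w)$. By Schur's lemma and \eqref{eq:cot}, the imaginary part of $\chi_w(\alpha,\alpha)$ has positive average over an orbit of roots. Choose a root $\alpha$ for which it is positive, and let $t_\tau$ be as in the proof of Lemma~\ref{lem:age}. For $0<\tau\le\frac12$, Lemma~\ref{lem:wall}(b) gives $t_\tau^{-1}\not\le_{\cdf}w$, so $t_\tau w$ has no fixed vector. Hence $\age(t_{1/2}w)=\age(w)+\frac12$.
\end{proof}

\subsection{Groups of rank two}

We use a theorem of Beukers and Heckman \cite[Thm.~4.8]{BH}. Let $A$ and $B$ be companion matrices whose spectra are disjoint and consist of roots of unity. If the two spectra interlace on the unit circle after every Galois conjugation, then $\ip{A,B}$ is finite.

\begin{prop}\label{prop:ranktwo}
In an exceptional group of rank two, conditions \textup{(1)} and \textup{(3)} imply that $w$ is tight.
\end{prop}
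\begin{proof}
We may assume $k=2$. Call the given reflections $s,t$ and their angles $a,b$. We first find a finite group $\ip{s',t'}$ in which $s'$, $t'$ and $w'=s't'$ have the same spectra as $s$, $t$ and $w$. If $b$ is an angle of $w$, diagonal matrices will do. Otherwise, (1) says that the spectra of $w$ and $t$ interlace after every Galois conjugation. Take $w'$ and $t'$ to be their companion matrices. These differ by a matrix of rank one, so $s'=w't'^{-1}$ is a reflection, and it has the correct determinant.

We may assume that $\ip{s',t'}$ is unitary. Multiply both triples by the scalars $e^{-\pi ia},e^{-\pi ib},e^{-\pi i(a+b)}$. They now lie in $SU(2)$ and have equal traces. The unprimed triple lies in the binary polyhedral group $\Gamma$ that covers $\overline W=W/Z(W)\in\{\Alt_4,\Symm_4,\Alt_5\}$.

The image $H\subset SO(3)$ of $\ip{s',t'}$ is conjugate to a subgroup of $\overline W$. To see this, note that the orders of $s',t',w'$ in $H$ are orders of elements of $\overline W$. If $H$ is cyclic, this forces $s'$ or $t'$ to generate it. If $H$ is dihedral of order $2d$, the three orders are $2,2,d$. Then $H$ embeds unless $d=3$ and $\overline W=\Alt_4$, which (3) excludes. The group $\Alt_4$ always embeds. If $H$ is $\Symm_4$ or $\Alt_5$, one of the orders is $4$ or $5$, respectively, so $H\cong\overline W$. Thus we may take $s',t',w'\in\Gamma$.

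It remains to arrange that $s',t',w'$ are individually conjugate to $s,t,w$ in $\Gamma$, since $w$ is then a product of $W$-conjugates of $s$ and $t$. A conjugacy class of $\Gamma$ is determined by its trace and by its image in the quotient of condition (3). This quotient is trivial for $\Alt_5$, so that case is finished.

For $\Alt_4$ the quotient is $\ZZ/3\ZZ$. The images of the two triples satisfy the same relation and have the same trivial entries, so they are equal or inverse. In the latter case, conjugate by a suitable element of the binary octahedral group.

For $\Symm_4$ the quotient is $\Symm_3$, and only the parities of the half-turns are in question. The relation in $\Symm_3$ forces these parities if there is at most one half-turn, or if some element has order $3$. Otherwise the orders are $2$, $2$ and one of $1,2,4$. Every pattern of parities compatible with the relation then occurs in a dihedral subgroup of order $8$. Such a triple lifts to $\Gamma$ with the required traces, because both lifts of a half-turn have trace $0$.
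\end{proof}

\subsection{The groups $G_{25}$, $G_{26}$ and $G_{32}$}

The seven classes of $G_4$ are represented by $\pm1$, $\pm s^{\pm1}$ for a reflection $s$, and an element of order $4$. A product of two reflections with different roots is nonscalar, has no fixed vector, and can have any determinant in $\mu_3$. So $-1$ is the only element of $G_4$ that is not tight, and it has length $3$. Two independent roots of a parabolic subgroup $P\cong G_4$ have Gram determinant $6$. Hence $\disc(z_P)=6/4$ and $\delta_2(z_P)=1$.

\begin{lem}\label{lem:hessian}
If $w\in G_{26}$ has no fixed vector and no reflection of order $3$ lies in $[\id,w]_{\cdf}$, then $w$ is conjugate to a diagonal matrix with entries in $-\mu_3$.
\end{lem}
\begin{proof}
We use (F2) and Lemma~\ref{lem:test}. First suppose $w=\zeta q$. For the roots $\beta$ of the subgroup $G_4$ containing $q$, the numbers $\ip{q\beta,\beta}$ are purely imaginary and nonzero, and they have average $0$. So they take both values $\pm\vartheta$. If $\zeta\ne\pm1$, one of $\pm\zeta\vartheta$ is critical. If $\zeta=\pm1$, then $w^2\beta=-\beta$, so $\chi_w(\beta,\beta)=\frac12(3+\gamma)$ is critical. Both contradict the hypothesis.

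Hence we may assume $w=\pm g$ with $g\in G(3,1,3)$. Suppose that $g$ is a $3$-cycle, with $g^3=\rho\in\mu_3$. If $\rho\neq1$, the values of $\ip{g\beta,\beta}$ on the roots $(1,\omega^a,\omega^b)$ include $(2+\rho)\mu_3$. These numbers have real parts $0$ and $\pm\frac32$, so some $\gamma$ is critical. If $\rho=1$, then $g$ is diagonal in another frame. So we may assume that $w$ has no $3$-cycle.

The product of the entries in a cycle of $w$ is not $1$, as $w$ has no fixed vector. It is not $\omega^{\pm1}$, as a diagonal reflection would then lie below $w$. It therefore lies in $-\mu_3$, which is impossible for a $2$-cycle.
\end{proof}

\begin{prop}\label{prop:blocked}
A blocked element $w$ of $G_{25}$, $G_{26}$ or $G_{32}$ is either some $z_P$, or has no fixed vector and, up to inversion, has one of the following lists of angles:
\[
G_{26}:\ (\tfrac16,\tfrac16,\tfrac16),\ (\tfrac16,\tfrac16,\tfrac12);\qquad
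G_{32}:\ (\tfrac16,\tfrac16,\tfrac16,\tfrac16),\ (\tfrac16,\tfrac16,\tfrac16,\tfrac12),\ (\tfrac12,\tfrac12,\tfrac12,\tfrac12),\ (\tfrac15,\tfrac25,\tfrac35,\tfrac45).
\]
\end{prop}
\begin{proof}
Determinants in $G_{25}$ lie in $\mu_3$, so by Lemma~\ref{lem:hessian} each blocked element of $G_{25}$ has a fixed vector. By (F1), it follows that in all three groups a blocked element with a fixed vector is some $z_P$. Assume from now on that $\fix(w)=0$.

Suppose that $W=G_{26}$, or that $W=G_{32}$ and $w$ stabilizes a root line, which we may take to be $\CC e_4$. In the latter case the eigenvalue on $e_4$ is not in $\mu_3$, and $w$ acts on $e_4^\perp$ as an element of $G_{26}$. In both cases Lemma~\ref{lem:hessian} lets us assume that $w$ is diagonal with entries in $-\mu_3$. Then $\chi_w(e_j,e_j)=\frac12(1+c_j\vartheta)$, where $c_j=1,0,-1$ for the angles $\frac16,\frac12,\frac56$. By Lemma~\ref{lem:test}, no two $c_j$ sum to $0$ if $W=G_{26}$, and no three sum to $\pm1$ if $W=G_{32}$. This leaves the first five lists.

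Finally, suppose that $w\in G_{32}$ stabilizes no root line. By (F3) it has no eigenvalue $\pm1$ modulo $\vartheta$. Its eigenvalues have degree at most $4$ over $\QQ(\omega)$, so each is an element of $\mu_3$ times a root of $\Phi_4$, $\Phi_8$, $\Phi_5$ or $\Phi_{10}$. Thus either $h_1=0$, or $w=\zeta g$ where $\zeta\in\mu_6$ and $g$ has characteristic polynomial $\Phi_5$. Since no $\gamma$ is critical, every root has $x\in\{0,-\frac32\}$. Lemma~\ref{lem:moments} gives
\[
0=\tfrac{20}9\,\EE[x(2x+3)]=2\re h_2+|h_1|^2+5\re h_1+4 .
\]
If $w=\zeta g$, then $h_1=-\zeta$ and $h_2=0$, so $\zeta=1$. This is the last list. If $h_1=0$, then $\tr w^2=2h_2$ has real part $-4$, so $w^2=-1$. Every $\gamma$ is then $0$ or $\pm\vartheta$, and $\EE|\gamma|^2>0$. So some $\chi_w(\beta,\beta)=\frac12(3+\gamma)$ is critical, a contradiction.
\end{proof}

\begin{cor}\label{cor:three}
In these three groups, condition \textup{(1)} with $j=1$ and condition \textup{(2)} imply that $w$ is tight. Moreover $\lR(w)\ge\cdf(w)+\delta_2(w)$, with equality if $w$ has a fixed vector.
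\end{cor}
\begin{proof}
Write $w=ub$ as in \eqref{eq:peel}. If $b=z_P$, then $\delta_2(w)=1$, so (2) fails and $\lR(w)=\cdf(w)+1$. This proves the second assertion. If $b$ is any other blocked element, then $w=b$. The first four lists violate (1), since they have sum less than $n/3$ and all reflections have angles in $[\frac13,\frac23]$. The fifth violates (1), since $G_{32}$ has no reflection of angle $\frac12$. The sixth has $\det(1-w)=5$ and violates (2).
\end{proof}

\subsection{Groups generated by reflections of order two}

We now prove Theorem~\ref{thm:length}. Anomalous elements have $\eta=0$, and $\det(1-w)$ equals $3$ in $G_{31}$ and $6$ in $G_{34}$. So $\delta_3=1$ or $\delta_2=1$, respectively, and $\lR(w)\ge n+2$ by parity. In view of \eqref{eq:L}, only upper bounds remain to be proved.

\begin{lem}\label{lem:monomial}
One has $\lR=L$ in $G(3,3,k)$ for $k\le6$, in $G(4,2,k)$ and $G(4,4,k)$ for $k\le4$, and in the product of any one of these with a real group.
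\end{lem}
\begin{proof}
A cycle of weight $a$ contributes $2a/m-1$ to $\eta$ if $0<a<m$, and contributes $0$ if $a=0$. So the deletions allowed by Lemma~\ref{lem:cancel} change neither $e$ nor $\eta$. Up to sign, the nonempty multisets that remain are $\{1^3\},\{1^6\}$ for $G(3,3,k)$; $\{1^2\},\{1^4\}$ for $G(4,2,k)$; and $\{1^2,2\},\{1^4\}$ for $G(4,4,k)$, where exponents denote multiplicities. In each pair, $e=|\eta|=1$ for the first multiset and $e=|\eta|=2$ for the second. Now use \eqref{eq:shi}. Elements of real groups are tight and have $\eta=0$.
\end{proof}

\begin{prop}\label{prop:24}
Theorem~\ref{thm:length} holds for $G_{24}$ and $G_{27}$.
\end{prop}
\begin{proof}
By (F1), elements with a fixed vector are tight. So is $-1$, because $-t$ has a fixed vector for each reflection $t$. The quotient $W/Z(W)$ is $PSL_2(7)$ or $\Alt_6$, and the reflections map onto its single class of involutions. Each nonidentity element of the quotient is an involution times an element of order $3$. For orders $2,3,4,5$ this can be seen in subgroups $\Symm_3,\Alt_4,\Symm_4,\Alt_5$, and for order $7$ it is the usual $(2,3,7)$ generation of $PSL_2(7)$.

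An element of order $3$ in the quotient is a product of two involutions, so its lifts of determinant $1$ have eigenvalues $1,\omega,\bar\omega$. It follows that $\lR(w)\le3$ if $w$ is nonscalar of determinant $-1$. Hence $\lR(w)\le4$ if $\det w=1$, and $\lR(w)\le5$ always. When $\fix(w)=0$, the first two bounds equal $L(w)$ by \eqref{eq:L}. The only elements left are the scalars $-\omega^{\pm1}$, which have $L=5$.
\end{proof}

\begin{prop}\label{prop:31}
Theorem~\ref{thm:length} holds for $G_{29}$ and $G_{31}$.
\end{prop}
\begin{proof}
By (F1) and Lemma~\ref{lem:monomial}, the formula holds for elements with a fixed vector. Since $L(tw)=L(w)-1$ when $t\le_{\cdf}w$, it holds for every element that is not blocked. It also holds for the conjugates of $G(4,4,4)$ in $G_{29}$ and of $G(4,2,4)$ in $G_{31}$. By (F4), three cases remain, according to the image of $w$ in $\Symm_5$ or $\Symm_6$.

\emph{The image is a $5$-cycle.} Write $w=vc=cv$ with $v\in E$ and $c$ of order $5$. By Sylow's theorem we may take $c$ to be a Coxeter element of $A_4$. As $\Phi_5$ is irreducible over $\QQ(i)$, the element $v$ is scalar. Now $c$ is tight. The element $-c$ is not blocked, since $\ip{c\beta,\beta}=-1$ for some root of $A_4$. The two mutually inverse classes of $\pm ic$ contain all elements of order $20$, so they are tight by (F4). In all cases $\lR(w)=L(w)=4$.

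\emph{The image has type $(3,2)$ in $\Symm_5$ or $(6)$ in $\Symm_6$.} Some $tw$ maps to a $5$-cycle, so $\lR(w)\le5$. If $\fix(w)=0$, then $L(w)\ge5$ by parity.

\emph{The image has type $(3,3)$ in $\Symm_6$.} Some $tw$ maps to a $6$-cycle, so $\lR(w)\le6$. Write $w=vg=gv$ with $v\in E$ and $g$ of order $3$. If $g$ had characteristic polynomial $\Phi_1^2\Phi_3$, it would be a product of two reflections, contrary to its cycle type. So its polynomial is $\Phi_3^2$. If $v=\pm i$, then $L(w)=6$. If $v$ is a nonscalar involution, then $w$ is anomalous. Otherwise $w$ has polynomial $\Phi_3^2$, $\Phi_6^2$ or $\Phi_{12}$, and we show that it is not blocked.

In these three cases $|\gamma|<2$, so $x,y\in\{0,\pm1\}$. In the first two, $x=\pm1$ and $\EE|\gamma|^2=\frac85<2$, so some $\gamma$ is real. As $(1-w)^{-1}$ is a real linear combination of $1$ and $w$, the number $\chi_w(\beta,\beta)$ is then real, and it equals $1$ by \eqref{eq:cot}. In the third case $(h_1,h_2,h_3)=(0,1,0)$, so $\EE[(1+x)(x-y^2)]=\re\EE\gamma^2=\frac25$. The quantity being averaged is positive only for $\gamma=1$, so this value occurs.
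\end{proof}

\begin{prop}\label{prop:34}
Theorem~\ref{thm:length} holds for $G_{33}$ and $G_{34}$.
\end{prop}
\begin{proof}
Let $W=G_{34}$. We show by induction on $L(w)$ that each $w$ that is not anomalous is a product of $L(w)$ reflections of $W_w$. This covers the parabolic subgroup $G_{33}$. It also gives $\lR(w)\le8$ for anomalous $w$, since $tw$ has determinant $-1$ and $L(tw)\le7$.

If $t\le_{\cdf}w$, then $tw$ has a fixed vector and $L(tw)=L(w)-1$, so induction applies. We may therefore assume that $w$ is blocked. By (F1) and Lemma~\ref{lem:monomial}, we may assume that $W_w$ is $G_{33}$ or $G_{34}$. That lemma also applies to all parabolic subgroups of $G(3,3,6)$, so we may assume that $w$ is not conjugate into $G(3,3,6)$. By (F5), two cases remain.

\emph{Case 1: $w\in-G(3,3,6)$.} If $e_j$ lies in a cycle of length at least $3$, then $\alpha=e_j-w^2e_j=(1-w)(e_j+we_j)$ is a root with $\chi_w(\alpha,\alpha)=1$. So all cycles have length at most $2$. They contribute factors $X+\omega^a$ and $X^2-\omega^a$ to the characteristic polynomial, with exponents summing to $0$ modulo $3$. At most one factor is $X^2-1$, since $\dim\fix(w)\le1$.

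If the entries in the cycle of $e_j$ have product $\rho\ne1$, then $\chi_w(e_j,e_j)=1/(1-\rho)$. Hence no two cycles have products $\rho,\bar\rho\neq1$, or some root $e_j-e_k$ would give the critical value. Up to inversion, this leaves the anomalous polynomial and the following ones:
\[
\begin{array}{l|c|c}
\text{characteristic polynomial}&\eta&\sqrt3\,\kappa\\\hline
(X^2-\omega)^j(X+\bar\omega)^{6-2j},\quad 0\le j\le3&j-4&18-4j\\
(X^2-1)(X+1)(X+\bar\omega)^3&-2&9\\
(X^2-1)(X^2-\omega)(X+1)(X+\bar\omega)&-1&5\\
(X^2-1)(X^2-\bar\omega)(X+\bar\omega)^2&-1&4
\end{array}
\]
For $j=3$, the element $w$ is conjugate to $-\bar\omega\cdot(1\,2)(3\,4)(5\,6)$. The root $\alpha=\vartheta^{-1}(1,\omega,1,\omega,1,\omega)$ has $|\alpha_{1/6}|^2=\frac12$ and $|\alpha_{2/3}|^2=\frac32$. So $\chi_w(\alpha,\alpha)=1$ by \eqref{eq:cot}, and $w$ is not blocked. In the other cases we apply Lemma~\ref{lem:descent}. The resulting element $tw$ has a fixed vector or has $\eta\ne0$, so it is not anomalous and induction applies.

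\emph{Case 2: $w$ stabilizes no isotropic line modulo $\vartheta$.} Write $w=su=us$, where $s$ has order prime to $3$ and $u$ has order a power of $3$. Bars denote reduction modulo $\vartheta$. The characteristic polynomial of $s$ is a product of polynomials $\Phi_d$ with $d\in\{1,2,4,5,7,8,10,14\}$. In a reflection group, the multiplicity of an eigenvalue of order $d$ is at most the number of degrees divisible by $d$ \cite[Thm.~3.4]{Springer}. Applied to $W$ and its parabolic subgroups of rank $4$, this excludes $\Phi_4^3$, $\Phi_1^2\Phi_8$ and $\Phi_1^2\Phi_{10}$ as polynomials of $\pm s$.

By the Chevalley--Warning theorem, the number of isotropic lines in a quadratic space of dimension at least $3$ over $\FF_3$ is $1$ modulo $3$, so any $3$-group of isometries fixes one. Hence the $(\pm1)$-eigenspaces of $\bar s$ have dimension at most $2$. They are nondegenerate and their orthogonal groups are $2$-groups, so $\bar u$ acts trivially on them. It also acts trivially on $\ker\Phi_d(\bar s)$ whenever $\Phi_d$ occurs only once. Thus either $u\in\mu_3$, or $\Phi_4$ occurs twice and $\bar u$ is a nontrivial unipotent map of the $\FF_9$-plane $\ker\Phi_4(\bar s)$.

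In the latter case $(\bar u-1)^2=0$. The nontrivial isometries with this property are the long root elements, and the subgroups they generate are conjugate under $\Omega_6^-(3)$. One of them is the image of $\operatorname{diag}(\omega,\omega,\omega,1,1,1)$. So $u$ has two eigenspaces of dimension $3$, and on each of them $s$ has polynomial $\Phi_1\Phi_4$ or $\Phi_2\Phi_4$.

In both cases, then, $w=\zeta g$ with $\zeta\in\mu_6$ and $g$ as in the table below. (We do not claim that every row occurs.) Define
\[
F(w)=\tfrac16\sum_{\text{root lines}}(1+x)(3x^2-y^2).
\]
The summand equals $|\gamma|^2+\re(2\gamma^2+\gamma^3+2\gamma^2\bar\gamma)$, so Lemma~\ref{lem:moments} gives
\[
F(w)=12+2|h_1|^2+\re\big(14h_1+8h_2+3h_3+2h_2\bar h_1\big).
\]
Using $h_k(\zeta g)=\zeta^kh_k(g)$, we obtain these values of $F(\zeta g)$:
\[
\begin{array}{l|c|cccc}
\text{polynomial of }g&h_1,h_2,h_3\text{ of }g&\zeta=1&-\omega^{\pm1}&\omega^{\pm1}&-1\\\hline
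\Phi_7&-1,0,0&0&7&21&28\\
\Phi_4\Phi_5&-1,-1,1&-3&9&27&15\\
\Phi_1^2\Phi_5&1,1,1&41&15&5&3\\
\Phi_1\Phi_2\Phi_5&-1,1,-1&3&5&15&41\\
\Phi_4\Phi_8,\ \ \Phi_1\Phi_2\Phi_4^2&0,-1,0&4&16&16&4\\
\Phi_1\Phi_2\Phi_8,\ \ \Phi_1^2\Phi_2^2\Phi_4&0,1,0&20&8&8&20\\
\Phi_1^2\Phi_4^2&2,1,0&60&32&0&-4\\
\Phi_3\Phi_{12}&-1,1,0&6&2&18&38\\
(X-\omega)(X+\bar\omega)\Phi_{12}&\vartheta,-1,0&10&22\pm24&22\mp24&10
\end{array}
\]
On the other hand, $\gamma\in\{0\}\cup\mu_6\cup2\mu_6$, and the summand vanishes on this set except at $\gamma=1,-2,2$. The first two values do not occur, since $w$ is blocked. So $F(w)$ is six times the number of root lines in $\fix(w)$. That is, either $F(w)=0$, or $F(w)=6$ and $w$ has a fixed vector.

The only entry $6$ belongs to an element with no fixed vector, so $F(w)=0$. An element of order $7$ is tight, because it is conjugate into the subgroup of type $A_6$ with roots $e_1-e_2,\dots,e_4-e_5$, $e_5-\omega e_6$ and $\vartheta^{-1}(1,\dots,1)$. Up to inversion, $w$ therefore has angles $\frac1{12},\frac1{12},\frac13,\frac13,\frac7{12},\frac7{12}$. Then $\eta(w)=-2$ and $\kappa(w)>0$, and Lemma~\ref{lem:descent} completes the induction.
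\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:tight} and~\ref{thm:length}]
Propositions~\ref{prop:24}--\ref{prop:34} give Theorem~\ref{thm:length}. In its six groups, condition (1) with $j=1$ says that $\eta(w)=0$, and condition (2) excludes the anomalous elements. So these conditions imply tightness. In real groups every element is tight. The other exceptional groups are covered by Proposition~\ref{prop:ranktwo} and Corollary~\ref{cor:three}, and necessity is Proposition~\ref{prop:necessary}.
\end{proof}

\section{Comparing the intervals}\label{sec:intervals}

For the infinite family we need the following consequence of \cite[Props.~4.3 and~4.4]{LW}. If $w=uv$ is additive in $G(m,p,n)$, then the multiset of nonzero cycle weights of $w$ is the union of that of $u$, that of $v$, and some pairs $\{a,-a\}$. By Lemma~\ref{lem:cancel},
\begin{equation}\label{eq:union}
e(S_w)=e(S_u\sqcup S_v).
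\end{equation}

\begin{prop}\label{prop:exchange}
Let $W$ be any complex reflection group. If $w=uv$ is additive and $u$ or $v$ is tight, then $\lR(w)=\lR(u)+\lR(v)$.
\end{prop}
\begin{proof}
By inversion we may assume that $u$ is tight, and by induction that $u$ is a reflection. We may also assume that $W$ is irreducible. Note that $v$ has a fixed vector. If $W$ is real or has rank two, then $v$ is tight and the claim is clear. In $G(m,p,n)$ all weights of a reflection are null, so $e(S_w)=e(S_v)$ by \eqref{eq:union} and Lemma~\ref{lem:cancel}. In $G_{25}$, $G_{26}$ and $G_{32}$, Corollary~\ref{cor:three} gives $\lR(w)\ge\cdf(w)+\delta_2(w)=\lR(v)+1$. In the remaining six groups, Theorem~\ref{thm:length} gives $\lR(w)\ge L(w)=L(v)+1=\lR(v)+1$.
\end{proof}

\begin{cor}\label{cor:convex}
If a reflection $t$ satisfies $t\le_{\lR}w$, then its root lies in $M(w)$.
\end{cor}
\begin{proof}
Otherwise the product $t^{-1}\cdot w$ is additive, and so $\lR(t^{-1}w)=\lR(w)+1$.
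\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) The first assertion is Proposition~\ref{prop:exchange}. If $w$ is tight and $u\le_{\lR}w$, then
\[
\cdf(w)\le\cdf(u)+\cdf(u^{-1}w)\le\lR(u)+\lR(u^{-1}w)=\cdf(w),
\]
so $u$ is tight and $u\le_{\cdf}w$, as observed in \cite{FG}. If $w$ is not tight, write $w=ub$ as in \eqref{eq:peel}, with $b$ blocked. Proposition~\ref{prop:exchange} and the identity $w=b\cdot b^{-1}ub$ give $b\le_{\lR}w$. Choose a reflection $t\le_{\lR}b$, so that $t\le_{\lR}w$. By Corollary~\ref{cor:convex}, its root lies in $M(b)$, where $\chi_w$ and $\chi_b$ agree. Since $t\not\le_{\cdf}b$, Lemma~\ref{lem:wall}(b) shows that $t\not\le_{\cdf}w$.

(b) The stated condition says that $e(S)+e(S^c)=e(S_w)$ for each null set $S$ of cycles, with complement $S^c$. The restrictions of $w$ to $S$ and $S^c$, extended by the identity, form an additive factorization of $w$ in $W$. So the condition is necessary, by \eqref{eq:shi} and Lemma~\ref{lem:cancel}.

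Conversely, let $w=uv$ be additive. Choose a set $S$ of cycles of $w$ whose weights are the nonzero weights of $u$. Then $S^c$ differs from $S_v$ only by zeros and pairs $\{a,-a\}$. Hence $e(S_u)+e(S_v)=e(S)+e(S^c)=e(S_w)$, and $u\le_{\lR}w$.

(c) Suppose that $w=uv$ is additive and $u\not\le_{\lR}w$. By Proposition~\ref{prop:exchange}, neither $u$ nor $v$ is tight. So each has codimension at least $2$, and by (F1) at least $3$ if $W$ is $G_{29}$, $G_{33}$ or $G_{34}$. The two codimensions sum to at most $n$. Therefore $W$ is $G_{31}$, $G_{32}$ or $G_{34}$, we have $\fix(w)=0$, and $P=W_u$ and $Q=W_v$ have the stated type. The only elements of $P$ that are not tight are $z_P^{\pm1}$. It remains to decide for which additive products $w=z_P^{\pm1}z_Q^{\pm1}$ the lengths add.

Let $W$ be $G_{31}$ or $G_{34}$, so that $\eta(z_P)=\eta(z_Q)=-1$. If the exponents agree, then $\lR(w)\ge L(w)=L(u)+L(v)=\lR(u)+\lR(v)$, and the lengths add. If they differ, then $\eta(w)=0$. Also $\delta_r(w)=0$, since $u$ is conjugate to $v^{-1}$ and $\disc(v^{-1})=\overline{\disc(v)}$. So $w$ is tight by Theorem~\ref{thm:length}, and the lengths do not add. Such a $w$ has the stated form, because $z_P^{-1}z_Q=z_{Q'}z_P^{-1}$ for a conjugate $Q'$ of $Q$.

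Let $W=G_{32}$. Then $w=z_Pz_Q$ has age $2$ and $\delta_2(w)=\delta_5(w)=0$. By \eqref{eq:peel} and Proposition~\ref{prop:blocked}, either $w$ is tight, in which case the lengths do not add, or $w=-1$. In the latter case, for every reflection $t$ the number $\det(1-t^{-1}w)$ is $8$ times a unit. Hence $\lR(t^{-1}w)\ge5$ by Corollary~\ref{cor:three}, and $\lR(w)=6=\lR(u)+\lR(v)$.

Finally, every product $z_Pz_Q^{-1}$ without a fixed vector is additive, since each factor has codimension $n/2$. So the inclusion fails for all of the listed elements.
\end{proof}

\section{Further comments and questions}\label{sec:further}

\subsection{Recovering the theorem of Lewis and Wang}

By Theorem~\ref{thm:main}(a) and (b), the two intervals below $w\in G(m,p,n)$ coincide exactly when $e(S)=0$ for every null set $S$ of cycles. By \cite[Prop.~5.3]{Shi}, $e(S)=0$ means that $S$ splits into null singletons and pairs of weight $0$. This is \cite[Thm.~1.1]{LW}.

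\subsection{The six classes}

The proof shows that the elements in Theorem~\ref{thm:main}(c) are tight. They therefore make up the six conjugacy classes counted by computer in \cite[Rem.~5.7]{LW}, and the theorem gives these classes a common description. For such a $w$, the elements of $[\id,w]_{\cdf}$ missing from $[\id,w]_{\lR}$ are precisely those of the form $z_P^{\pm1}$. In each of the other $31$ exceptional groups, $u\le_{\cdf}w$ implies $u\le_{\lR}w$ for all $u$ and $w$.

\subsection{Uniform proofs}

Proposition~\ref{prop:exchange} has a uniform statement, but our proof depends on the Shephard--Todd classification, and we do not know one that avoids it. Through Corollary~\ref{cor:convex}, the proposition implies that every shortest reflection factorization of $w$ lies in $W_w$. This refines Steinberg's theorem that $W_w$ is generated by reflections. Can one of the case-free proofs of Steinberg's theorem be adapted to give the refinement?

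\end{document}
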